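\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sub}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bt}{\boldsymbol{\theta}}

\title{A short proof of the forbidden vector-valued\\ intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Keevash and Long extended the Frankl--R\"odl theorem to intersections measured by vectors, and showed that supersaturation can then fail in only two ways. We give a short proof of their trichotomy, which also shows that general position is needed at just one scale. The only tools that we quote are the bounded differences inequality and the subadditivity of entropy; in particular, we do not assume the Frankl--R\"odl theorem.
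\end{abstract}

\section{Introduction}

The forbidden intersection theorem of Frankl and R\"odl \cite{FR} is one of the basic tools of Extremal Set Theory (see the survey \cite{Ellis}). In its supersaturation form, it concerns a family containing a $(1-\delta)^n$ proportion of the $z$-subsets of $[n]=\{1,\dots,n\}$. If $\max(2z-n,0)+\eps n\le w\le z-\eps n$, where $\delta$ is small in terms of $\eps$ and $n$ is large, then the family spans a $(1-\eps)^n$ proportion of all pairs of $z$-sets that meet in exactly $w$ points.

With a view to Borsuk's problem, Kalai \cite{Kalai} conjectured a similar statement in which one prescribes both the number and the sum of the elements of each set and intersection. Keevash and Long \cite{KL} found that this is usually false, and their main theorem describes what can go wrong, for a wide class of vector-valued notions of size. The purpose of this paper is to give a simple proof of that theorem.

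\subsection{The trichotomy}

Throughout, $\V=(\vc{v}_i: i\in[n])$ is a sequence in $\mb{Z}^D$, and the \emph{size} of $A\sub[n]$ is $\V(A)=\sum_{i\in A}\vc{v}_i$. We also fix a vector $\vc{R}=(R_1,\dots,R_D)$ of positive scales and write $\|\vc{x}\|=\max_d |x_d|/R_d$. Kalai's problem is the case $\vc{v}_i=(1,i)$ and $\vc{R}=(1,n)$. The following conditions come from \cite{KL}.

\begin{dfn}
We call $\V$
\begin{enumerate}
\item \emph{$\vc{R}$-bounded} if $\|\vc{v}_i\|\le 1$ for every $i$;
\item \emph{$\gamma$-robustly $(\vc{R},k)$-generating} if, whenever $\vc{u}\in\mb{Z}^D$ has $\|\vc{u}\|\le1$ and $T\sub[n]$ has $|T|\le\gamma n$, we can write $\vc{u}=\V(P)-\V(Q)$ with $P,Q\sub[n]\sm T$ disjoint and $|P|+|Q|\le k$;
\item \emph{$\gamma'$-robustly $(\gamma,\vc{R})$-generic} if every $Y\sub[n]$ with $|Y|>\gamma' n$ contains a $D$-set $I$ with $|\det(\vc{v}_i:i\in I)|\ge\gamma R_1\cdots R_D$.
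\end{enumerate}
\end{dfn}

Given $\vc{z},\vc{w}\in\mb{Z}^D$ and families $\mc{A},\mc{B}$ of subsets of $[n]$, we put
\[
\X=\{A\sub[n]:\V(A)=\vc{z}\},\qquad
E(\mc{A},\mc{B})=\{(A,B)\in\mc{A}\times\mc{B}:\V(A\cap B)=\vc{w}\},
\]
and abbreviate $E(\mc{A},\mc{A})$ to $E(\mc{A})$.

\begin{theo}\label{main}
Let $0<n^{-1}\ll\delta\ll\gamma,\eps,D^{-1},k^{-1}$ with $\eps<1$. Let $\V$ be $\vc{R}$-bounded, $\gamma$-robustly $(\vc{R},k)$-generating and $\eps$-robustly $(\gamma,\vc{R})$-generic, and let $\vc{z}\ne\vc{w}$ lie in $\mb{Z}^D$. Then at least one of the following is true.
\begin{enumerate}
\item Every $\mc{A}\sub\X$ with $|\mc{A}|\ge(1-\delta)^n|\X|$ has $|E(\mc{A})|\ge(1-\eps)^n|E(\X)|$.
\item Some $\mc{B}_{full}\sub\X$ with $|\mc{B}_{full}|\le(1-\delta)^n|\X|$ has $|E(\X)\sm E(\mc{B}_{full})|\le(1-\delta)^n|E(\X)|$.
\item Some $\mc{B}_{empty}\sub\X$ with $|\mc{B}_{empty}|\ge\lfloor(1-\eps)^n|\X|\rfloor$ has $E(\mc{B}_{empty})=\es$.
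\end{enumerate}
Moreover, if (ii) is true and (iii) is false, then $\mc{B}_{full}$ can be chosen so that every $\mc{B}\sub\mc{B}_{full}$ with $|\mc{B}|\ge(1-\delta)^n|\mc{B}_{full}|$ has $|E(\mc{B})|\ge(1-\eps)^n|E(\X)|$.
\end{theo}

\begin{rem}\label{rem} $ $
\begin{enumerate}
\item Theorem \ref{main} contains \cite[Theorem 1.9]{KL}. (We use the numbering of the arXiv version. There too the final assertion concerns a chosen $\mc{B}_{full}$; see \cite[Lemma 9.3]{KL}.) That theorem assumes that $\V$ is $\gamma_i$-robustly $(\vc{R},k)$-generating and $\gamma_i'$-robustly $(\gamma_i,\vc{R})$-generic for $i=1,2$, where $\delta\ll\gamma_1,\gamma_1'\ll\gamma_2,\gamma_2'\ll\eps$, so our hypotheses hold with $\gamma=\gamma_2$. Thus the second scale, which is discussed in \cite[Remark 1.10]{KL}, is unnecessary.
\item Genericity and boundedness force $R_d\ge1$ for all $d$. Rounding each $R_d$ down does not change the set of integer vectors of norm at most $1$, and so preserves all hypotheses. \emph{From now on the $R_d$ are positive integers.}
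\item A polynomial bound on the $R_d$ is assumed in \cite{KL}, but this is automatic. Each integer vector of norm at most $1$ is a sum of $k$ terms from $\{\vc{0},\pm\vc{v}_1,\dots,\pm\vc{v}_n\}$, so $R_d\le(2n+1)^k$.
\end{enumerate}
\end{rem}

\subsection{Intersections under product measures}

As in \cite{KL}, we pass from counting to product measures. For $\vc{p}\in[0,1]^n$, let $\mu_{\vc{p}}$ be the law of a random set containing each $i$ independently with probability $p_i$. The \emph{pattern} of a pair of sets $(A,B)$ at $i$ is $(1_A(i),1_B(i))$. Given distributions $q_1,\dots,q_n$ on $\{0,1\}^2$, let $\mu_{\vc{q}}$ be the law of a pair $(A,B)$ whose patterns are independent with these distributions. Its \emph{marginals} are the laws of $A$ and of $B$. A product measure is \emph{$\kappa$-bounded} if every coordinate takes every value with probability at least $\kappa$.

Our first ingredient is the following form of \cite[Theorems 1.14 and 6.3]{KL}.

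\begin{theo}\label{prob}
Let $0<n^{-1},\delta\ll\eps,\kappa,\gamma,D^{-1},k^{-1}$, and let $\V$ be $\vc{R}$-bounded and $\gamma$-robustly $(\vc{R},k)$-generating. Let $\mu_{\vc{q}}$ be $\kappa$-bounded with marginals $\mu_1,\mu_2$, and let $\vc{w}\in\mb{Z}^D$ satisfy $\|\vc{w}-\sum_i q_i(1,1)\vc{v}_i\|\le\delta n$. If $\mu_1(\mc{A})\mu_2(\mc{B})\ge e^{-\delta n}$, then $\mu_{\vc{q}}(E(\mc{A},\mc{B}))\ge e^{-\eps n}$.
\end{theo}

Keevash and Long derive this from the Frankl--R\"odl theorem through a chain of special cases, using Dependent Random Choice, a correlation inequality and an enlargement of the alphabet. For ordinary intersections there are short deductions from the Frankl--Wilson theorem \cite{KLcodes,KSZ}, but we know of no other proof for vectors.

We return instead to the original step of Frankl and R\"odl, which deletes a coordinate and either increases the density or widens the set of forbidden intersections. The difficulty with this step is that the forbidden set drifts while it widens. In \cite{FR}, and in the refinement by Dodos and Karamanlis \cite{DK}, the process runs until the forbidden interval reaches an end of the possible range, and this calls for careful accounting. We stop as soon as the forbidden set contains a small box. The drift may be much larger than the box, but we can cancel it afterwards \emph{by changing the coupling of $\mu_1$ and $\mu_2$}, which has no effect on the density. Concentration of measure then lands us in the box. Crude estimates suffice, and the dimension $D$ causes no extra difficulty.

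\subsection{Boltzmann measures and supersaturation}

Our second ingredient supplies a measure to which Theorem \ref{prob} can be applied.

\begin{lemma}\label{boltz}
Let $0<n^{-1}\ll\kappa\ll\gamma,\eps,D^{-1}$ with $\eps<1$, and let $\V$ be $\vc{R}$-bounded and $\eps$-robustly $(\gamma,\vc{R})$-generic. Suppose that $\vc{z}\ne\vc{w}$ and that statement (iii) of Theorem \ref{main} is false. Then there is a $\kappa$-bounded $\mu_{\vc{q}}$, with both marginals equal to some $\mu_{\vc{p}}$, which gives the same mass to all pairs in $E(\X)$ and satisfies
\[
\sum_i p_i\vc{v}_i=\vc{z},\qquad \sum_i q_i(1,1)\vc{v}_i=\vc{w}.
\]
\end{lemma}

In \cite{KL} this measure is defined by maximising entropy (see also \cite{BH}), and its boundedness is linked to statement (iii) by way of VC-dimension, universal VC-dimension and a feasibility condition. We use the standard dual description, as the Boltzmann measure of maximum likelihood, and make the link directly by one application of the pigeonhole principle. It is this change that removes the second scale.

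Together, Theorem \ref{prob} and Lemma \ref{boltz} give supersaturation for every subfamily of $\X$ whose $\mu_{\vc{p}}$-measure is not too small. Following \cite{KL}, we then look at the $\mu_{\vc{p}}$-typical members of $\X$. If there are few of them we obtain (ii), and otherwise we obtain (i). No separate large deviation principle is required, as the estimate that we need is a special case of Theorem \ref{prob}.

\subsection{Organisation of the paper}

Section \ref{sec:tools} lists standard facts on concentration and entropy. Sections \ref{sec:widen} and \ref{sec:boltz}, which are independent of each other, prove Theorem \ref{prob} and Lemma \ref{boltz}. We combine them in Section \ref{sec:main}.

\subsection{Notation}

A hierarchy $a\ll b,c$ indicates that $a$ is sufficiently small in terms of $b$ and $c$; constants are chosen from right to left. Logarithms are natural. Sets are identified with points of $\{0,1\}^n$, and pairs of sets with points of $(\{0,1\}^2)^n$. We keep the same name for a product measure when we restrict it to a set $N\sub[n]$ of coordinates. The set of points within Hamming distance $r$ of $\mc{C}$ is denoted by $\mc{C}^{+r}$. We write $\binom{n}{\le r}=\sum_{j\le r}\binom nj$, and recall that $\binom{n}{\le\alpha n}\le e^{\eps n}$ when $\alpha\ll\eps$.

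\section{Probabilistic tools}\label{sec:tools}

\subsection{Concentration}

In this subsection $\mu$ is a product probability measure on $J^N$, where $J$ is finite and $N\sub[n]$. We use the bounded differences inequality (see \cite{McD}).

\begin{lemma}\label{bd}
Suppose that changing one coordinate changes $f:J^N\to\mb{R}$ by at most $b$. Then for $t\ge0$, each of the events $f\ge\mb{E}f+t$ and $f\le\mb{E}f-t$ has measure at most $\exp(-2t^2/(b^2n))$.
\end{lemma}

The first part of the next lemma is a form of the blowing-up lemma \cite{AGK}.

\begin{lemma}\label{blow}
Let $\mc{C}\sub J^N$ and $\alpha,r>0$.
\begin{enumerate}
\item If $\mu(\mc{C})\ge e^{-\alpha^2n}$, then $\mu(\mc{C}^{+2\alpha n})\ge1-e^{-2\alpha^2n}$.
\item If $\mu$ is $\kappa$-bounded, then $\mu(\mc{C}^{+r})\le\kappa^{-r}\binom{n}{\le r}\mu(\mc{C})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{bd} to the Hamming distance $f$ from $\mc{C}$. As $f$ vanishes on $\mc{C}$, the lower tail bound gives $\mb{E}f\le\alpha n$, and then the upper tail bound gives the result. For (ii), the points that agree with some member of $\mc{C}$ outside a given $I\sub N$ have measure at most $\kappa^{-|I|}\mu(\mc{C})$. Sum this over all $I$ with $|I|\le r$.
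\end{proof}

\subsection{Entropy}

For $\vc{p}\in[0,1]^n$ let $H(\vc{p})=\sum_i h(p_i)$, where $h(x)=-x\log x-(1-x)\log(1-x)$. If $\vc{r}$ is the average of the characteristic vectors of a non-empty family $\mc{A}$, then subadditivity of entropy (see \cite{CT}) says that
\begin{equation}\label{subadd}
\log|\mc{A}|\le H(\vc{r}).
\end{equation}
Since $h''\le-4$, the function $h(x)+2x^2$ is concave, so for all $\vc{p},\vc{r}\in[0,1]^n$ we have
\begin{equation}\label{concave}
\sum_i(r_i-p_i)^2\le 2H\Big(\frac{\vc{p}+\vc{r}}2\Big)-H(\vc{p})-H(\vc{r}).
\end{equation}
Now let $\vc{p}\in[\kappa,1-\kappa]^n$. The mass of a single set $A$ is given by
\begin{equation}\label{mass}
\log\mu_{\vc{p}}(A)=-H(\vc{p})+\sum_i(1_A(i)-p_i)\log\frac{p_i}{1-p_i}.
\end{equation}
Call $A$ \emph{$(\vc{p},\eta)$-typical} if $|\log\mu_{\vc{p}}(A)+H(\vc{p})|\le\eta n$. For $n^{-1}\ll\eta\ll\kappa$, Lemma \ref{bd} with $b=\log\kappa^{-1}$ gives
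\begin{equation}\label{atyp}
\mu_{\vc{p}}(\{A: A\text{ is not $(\vc{p},\eta)$-typical}\})\le e^{-\eta^3n}.
\end{equation}

\section{Widening and recoupling}\label{sec:widen}

This section proves Theorem \ref{prob}, so we fix $\V,\mu_{\vc{q}},\mc{A},\mc{B}$ as in its statement. We first set aside a few coordinates that can correct any small error in the size of an intersection, in the spirit of the absorbing method \cite{RRS}.

\subsection{Widening}

\begin{dfn}
Let $N\sub[n]$. A pair $(F,G)$ of subsets of $N$ \emph{extends by} $\vc{x}\in\mb{Z}^D$ if there is $(A,B)\in\mc{A}\times\mc{B}$ with
\[
A\cap N=F,\qquad B\cap N=G,\qquad \V(A\cap B)=\V(F\cap G)+\vc{x}.
\]
A \emph{reduction} $(N,\mc{F},\mc{G},W)$ consists of $N\sub[n]$, families $\mc{F},\mc{G}$ of subsets of $N$ and a set $W\sub\mb{Z}^D$, such that every pair in $\mc{F}\times\mc{G}$ extends by every $\vc{x}\in W$. Its \emph{density} is $\mu_1(\mc{F})\mu_2(\mc{G})$.
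\end{dfn}

For example, $([n],\mc{A},\mc{B},\{\vc{0}\})$ is a reduction. To enlarge $W$ we apply the step of Frankl and R\"odl \cite{FR} to a block of coordinates. The configuration that we use on the block is a `transfer' in the sense of \cite{KL}.

\begin{lemma}\label{step}
Let $0<c\le1/12$ and let $(N,\mc{F},\mc{G},W)$ be a reduction of density $\rho>0$. Suppose that $\vc{u}=\V(P)-\V(Q)$, where $P,Q\sub N$ are disjoint and $S=P\cup Q$ has at most $k$ elements. Then there is a reduction $(N\sm S,\mc{F}',\mc{G}',W')$ of one of the following kinds:
\begin{enumerate}
\item an \emph{increment}: its density is at least $(1+c\kappa^k)\rho$, and $W'$ is a translate of $W$;
\item a \emph{widening}: its density is at least $(1-6c)\rho$, and $W'$ is a translate of $W+\{\vc{0},\vc{u}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T\sub S$ define the section $\mc{F}_T=\{F\sub N\sm S:F\cup T\in\mc{F}\}$, and define $\mc{G}_T$ likewise. Each of the following choices of $(\mc{F}',\mc{G}',W')$ gives a reduction on $N\sm S$:
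\begin{align*}
\text{(a)}\quad&(\mc{F}_T,\ \mc{G}_{T'},\ W+\V(T\cap T'))\quad\text{for any }T,T'\sub S,\\
\text{(b)}\quad&(\mc{F}_\es,\ \mc{G}_P\cup\mc{G}_Q,\ W),\\
\text{(c)}\quad&(\mc{F}_S,\ \mc{G}_P\cap\mc{G}_Q,\ W+\{\V(P),\V(Q)\}).
\end{align*}
Indeed, a pair in $\mc{F}'\times\mc{G}'$ lifts to a pair in $\mc{F}\times\mc{G}$ whose intersection inside $S$ is $T\cap T'$ in (a), is empty in (b), and is whichever of $P$ and $Q$ we wish in (c).

The measure of each of $\mc{F},\mc{G}$ is an average of the measures of its sections, with all weights at least $\kappa^k$. Suppose that one of the two families has a section with less than $1-c$ times its measure. Then it has another with at least $1+c\kappa^k$ times its measure. Pairing this in (a) with a section of the other family of largest measure gives an increment.

We may therefore assume that every section has at least $1-c$ times the measure of its family. If $\mu_2(\mc{G}_P\cup\mc{G}_Q)\ge(1+3c)\mu_2(\mc{G})$, then (b) is an increment, as $(1-c)(1+3c)\ge1+c$. If not, then $\mu_2(\mc{G}_P\cap\mc{G}_Q)\ge(1-5c)\mu_2(\mc{G})$ by inclusion--exclusion, and (c) is a widening.
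\end{proof}

Now we iterate. Gains and losses are both proportional to $c$, so our bound on the number of steps will not depend on $c$, and we can make the total loss small by taking $c$ small.

\begin{lemma}\label{absorb}
Let $0<n^{-1},\delta\ll\alpha\ll\kappa,\gamma,D^{-1},k^{-1}$. There is a reduction $(N,\mc{F},\mc{G},W)$ of density at least $e^{-\alpha^2n}$ with $n-|N|\le\alpha^{1/2}n$, and a vector $\vc{x}_0\in\mb{Z}^D$, such that $W$ contains every $\vc{x}\in\mb{Z}^D$ with $\|\vc{x}-\vc{x}_0\|\le5\alpha n$.
\end{lemma}

\begin{proof}
Let $m=\lceil5\alpha n\rceil$ and let $\vc{e}_1,\dots,\vc{e}_D$ be the standard basis. Form a list $\vc{u}_1,\dots,\vc{u}_L$ by taking, for each $d$, the vectors $2^j\vc{e}_d$ with $1\le 2^j\le R_d$ and $2m$ copies of $R_d\vc{e}_d$. These have norm at most $1$, and their subset sums include all integer points of $\prod_d[0,2mR_d]$, which is the ball of radius $m$ about $m\vc{R}$. By Remark \ref{rem}(iii) we have $\alpha n\le L\le11D\alpha n\le n$.

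Put $c=\alpha^2/13$, so that $\delta n\le cL$. Starting from $([n],\mc{A},\mc{B},\{\vc{0}\})$, apply Lemma \ref{step} repeatedly, with $\vc{u}=\vc{u}_{j+1}$ when there have been $j$ widenings so far. Stop after the $L$th widening. Robust generation provides suitable $P$ and $Q$ as long as at most $\gamma n$ coordinates have been deleted.

At any stage, if there have been $g$ increments then the density is at least
\begin{equation}\label{dens}
e^{-\delta n}(1+c\kappa^k)^g(1-6c)^L\ge\exp\big(c(g\kappa^k/2-13L)\big).
\end{equation}
Densities are at most $1$, so $g\le26\kappa^{-k}L$. Hence the number of deleted coordinates never exceeds $27k\kappa^{-k}L\le\alpha^{1/2}n\le\gamma n$, and the process runs to completion. The final $W$ is a translate of the set of subset sums of the list, and by \eqref{dens} the final density is at least $e^{-13cL}\ge e^{-\alpha^2n}$.
\end{proof}

\subsection{Proof of Theorem \ref{prob}}

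Choose $\alpha$ with $n^{-1},\delta\ll\alpha\ll\eps,\kappa,\gamma,D^{-1},k^{-1}$ and put $\tau=\alpha^{1/4}$. Take $(N,\mc{F},\mc{G},W)$ and $\vc{x}_0$ from Lemma \ref{absorb}, so that $n-|N|\le\tau^2n$. We want intersections inside $N$ to have size close to $\vc{w}-\vc{x}_0$. Their mean under $\mu_{\vc{q}}$ misses this target by
\[
\vc{y}=\vc{w}-\vc{x}_0-\sum_{i\in N}q_i(1,1)\vc{v}_i.
\]
As some pair extends by $\vc{x}_0$, this vector is the size of a subset of $[n]\sm N$. Hence $\|\vc{y}\|\le\delta n+2\tau^2n\le3\tau^2n$.

We correct the mean without changing the marginals. Rounding the entries of $\vc{y}/\tau$ towards zero gives a sum of $\lceil3\tau n\rceil$ integer vectors of norm at most $1$. Since $\tau^2n+k\lceil3\tau n\rceil\le\gamma n$, robust generation lets us represent these one after another on disjoint subsets of $N$. This yields $s_i\in\{-1,0,1\}$ with $\|\vc{y}-\tau\sum_{i\in N}s_i\vc{v}_i\|\le1$. For $i\in N$ and $a,b\in\{0,1\}$ define
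\[
q'_i(a,b)=q_i(a,b)+(-1)^{a+b}\tau s_i.
\]
Then $\mu_{\vc{q}'}$ is a $(\kappa/2)$-bounded measure on pairs $(F,G)$ of subsets of $N$. Its marginals are still $\mu_1$ and $\mu_2$, and the mean of $\V(F\cap G)$ is now within distance $1$ of $\vc{w}-\vc{x}_0$.

Let $(F,G)\sim\mu_{\vc{q}'}$. By Lemma \ref{blow}(i), and Lemma \ref{bd} applied to each of the $D$ entries of $\V(F\cap G)$, with probability at least $1/2$ we have
\[
F\in\mc{F}^{+2\alpha n},\qquad G\in\mc{G}^{+2\alpha n},\qquad \|\vc{w}-\V(F\cap G)-\vc{x}_0\|\le\alpha n.
\]
In this event, changing at most $4\alpha n$ patterns turns $(F,G)$ into some $(F',G')\in\mc{F}\times\mc{G}$. The vector $\vc{w}-\V(F'\cap G')$ is within $5\alpha n$ of $\vc{x}_0$, so it lies in $W$, and $(F',G')$ extends by it. In other words, $(F',G')$ belongs to the set $\mc{C}$ of restrictions to $N$ of pairs in $E(\mc{A},\mc{B})$.

Thus $\mu_{\vc{q}'}(\mc{C}^{+4\alpha n})\ge1/2$. Using in turn the $\kappa$-boundedness of $\mu_{\vc{q}}$, the bound $q_i'\le(1+\tau/\kappa)q_i$ and Lemma \ref{blow}(ii), we conclude that
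\[
\mu_{\vc{q}}(E(\mc{A},\mc{B}))\ge\kappa^{\tau^2n}\mu_{\vc{q}}(\mc{C})
\ge\frac{\kappa^{\tau^2n}}{(1+\tau/\kappa)^n}\,\mu_{\vc{q}'}(\mc{C})
\ge\frac{\kappa^{\tau^2n}}{(1+\tau/\kappa)^n}\cdot\frac{(\kappa/2)^{4\alpha n}}{2\binom{n}{\le4\alpha n}}.
\]
This is at least $e^{-\eps n}$, as $n^{-1}\ll\alpha\ll\eps,\kappa$. \qed

\subsection{Sets of a given size}

Applying Theorem \ref{prob} to the family of all sets gives the only counting estimate that we need.

\begin{lemma}\label{count}
Let $0<n^{-1}\ll\eta\ll\kappa,\gamma,D^{-1},k^{-1}$, and let $\V$ be $\vc{R}$-bounded and $\gamma$-robustly $(\vc{R},k)$-generating. Suppose that $\vc{p}\in[\kappa,1-\kappa]^n$ and $\sum_ip_i\vc{v}_i=\vc{z}\in\mb{Z}^D$. Then the family $\mc{T}$ of $(\vc{p},\eta)$-typical members of $\X$ satisfies
\[
\mu_{\vc{p}}(\mc{T})\ge e^{-\eta n}\qquad\text{and}\qquad H(\vc{p})-2\eta n\le\log|\mc{T}|\le H(\vc{p})+\eta n.
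\]
\end{lemma}

\begin{proof}
Let $q_i(1,1)=p_i$ and give each other pattern probability $(1-p_i)/3$. Then $\mu_{\vc{q}}$ is $(\kappa/3)$-bounded, and $A\cap B$ has law $\mu_{\vc{p}}$ when $(A,B)\sim\mu_{\vc{q}}$. Theorem \ref{prob}, with $\mc{A}=\mc{B}=\{0,1\}^n$, $\vc{w}=\vc{z}$ and $\eps=\eta^4$, gives $\mu_{\vc{p}}(\X)\ge e^{-\eta^4n}$. By \eqref{atyp} we deduce $e^{-\eta n}\le\mu_{\vc{p}}(\mc{T})\le1$, and the bounds on $|\mc{T}|$ follow from the definition of typicality.
\end{proof}

\section{Boundedness of Boltzmann measures}\label{sec:boltz}

This section proves Lemma \ref{boltz}, whose hypotheses we assume throughout. As $\vc{z}\ne\vc{w}$, we can view $E(\X)$ as the set of (ordered) edges of a loopless graph on $\X$. Since (iii) is false, this graph has no independent set of size at least $e^{-\eps n}|\X|$. We first show that a measure giving reasonable mass to every edge has many non-degenerate coordinates. The proof builds an independent set by freezing a few coordinates, a device that also appears in \cite[Lemmas 9.5 and 11.5]{KL}.

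\begin{lemma}\label{rare}
Let $0<n^{-1}\ll\xi\ll\eps$. Suppose that $q_i(0,1)=q_i(1,0)$ for all $i$, and that $\mu_{\vc{q}}(A,B)\ge4^{-n}$ for every edge $(A,B)$. Then the set $Y=\{i:q_i(a,b)\ge\xi\text{ for all }a,b\}$ has $|Y|>\eps n$.
\end{lemma}

\begin{proof}
Call a pattern $(a,b)$ \emph{rare} at $i$ if $q_i(a,b)<\xi$. Let $m=\lceil n\log4/\log\xi^{-1}\rceil$ and $M=\binom n{\le m}$, and note that $M^2\le(e/2)^{\eps n}$. As $\xi^m\le4^{-n}$, every edge has a rare pattern at fewer than $m$ coordinates.

Let $S$ be the set of coordinates at which $(0,0)$ or $(1,1)$ is rare, and for each $i\in S$ fix a rare pattern $(a_i,a_i)$. For $A\in\X$ put $U(A)=\{i\in S:1_A(i)=a_i\}$. Label $A$ by the set of the first $m$ elements of $U(A)$, or by $U(A)$ itself if $|U(A)|<m$. Some class $\X'\sub\X$ with $|\X'|\ge|\X|/M$ has a common label $U$.

Consider an edge $(A,B)$ inside $\X'$. Its pattern is rare at every $i\in U$, so $|U|<m$. Hence $U(A)=U=U(B)$, which means that $A$ and $B$ agree on $S$. Outside $S\cup Y$ both $(0,1)$ and $(1,0)$ are rare, so $A$ and $B$ differ at fewer than $m$ such coordinates. It follows that every closed neighbourhood in the graph induced on $\X'$ has at most $2^{|Y|}M$ members. The greedy algorithm now finds an independent set of size at least $|\X|/(2^{|Y|}M^2)$. If $|Y|\le\eps n$ then this is at least $e^{-\eps n}|\X|$, a contradiction.
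\end{proof}

Cramer's rule spreads the bound from $Y$ to all coordinates, as in \cite[Lemma 4.10]{KL}. The same calculation shows that the likelihood attains its maximum.

\begin{proof}[Proof of Lemma \ref{boltz}]
For $\bl,\bt\in\mb{R}^D$ consider the Boltzmann measure
\[
\mu_{\vc{q}}(A,B)=Z(\bl,\bt)^{-1}\exp\big(\bl\cdot(\V(A)+\V(B))+\bt\cdot\V(A\cap B)\big),
\]
where $Z(\bl,\bt)$ is the normalising constant. This is a product measure, symmetric in $A$ and $B$, with
\begin{equation}\label{odds}
\log\frac{q_j(a,b)}{q_j(0,0)}=\big((a+b)\bl+ab\,\bt\big)\cdot\vc{v}_j.
\end{equation}
Every edge has the same mass $\ell(\bl,\bt)=Z(\bl,\bt)^{-1}\exp(2\bl\cdot\vc{z}+\bt\cdot\vc{w})$. The set $\Omega=\{(\bl,\bt):\ell(\bl,\bt)\ge4^{-n}\}$ is closed and contains the origin.

Fix $\xi$ with $\kappa\ll\xi\ll\eps$, and let $(\bl,\bt)\in\Omega$. By Lemma \ref{rare} and genericity, $Y$ contains a $D$-set $I$ with $|\det(\vc{v}_i:i\in I)|\ge\gamma R_1\cdots R_D$. For $j\in I$, the quantity \eqref{odds} has absolute value at most $\log\xi^{-1}$. By Cramer's rule, every $\vc{v}_j$ is a linear combination of $(\vc{v}_i:i\in I)$ with coefficients of absolute value at most $D!/\gamma$. So for all $j,a,b$, the quantity \eqref{odds} has absolute value at most $K=D\cdot D!\,\gamma^{-1}\log\xi^{-1}$.

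This has two consequences. First, all $q_j(a,b)\ge e^{-2K}/4\ge\kappa$ whenever $(\bl,\bt)\in\Omega$. Second, $\Omega$ is bounded, as the $\vc{v}_j$ span $\mb{R}^D$. Hence $\ell$ has a global maximum, attained in $\Omega$. At that point the gradient of $\log\ell$ vanishes, which says that $\mb{E}[\V(A)+\V(B)]=2\vc{z}$ and $\mb{E}\,\V(A\cap B)=\vc{w}$ for $(A,B)\sim\mu_{\vc{q}}$. By symmetry $\mb{E}\,\V(A)=\vc{z}$, so this measure is as required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We may assume that (iii) is false; in particular $E(\X)\ne\es$. Choose constants with
\[
n^{-1}\ll\delta'\ll\delta\ll\eta\ll\beta\ll\kappa\ll\gamma,\eps,D^{-1},k^{-1}.
\]
Take $\mu_{\vc{q}}$ and $\mu_{\vc{p}}$ from Lemma \ref{boltz}, and note that $\vc{p}\in[2\kappa,1-2\kappa]^n$. Call $\mc{A}\sub\X$ \emph{rich} if $|E(\mc{A})|\ge(1-\eps)^n|E(\X)|$. Since $\mu_{\vc{q}}$ is constant on $E(\X)$, we have $|E(\mc{A})|/|E(\X)|\ge\mu_{\vc{q}}(E(\mc{A}))$. So by Theorem \ref{prob},
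\begin{equation}\label{rich}
\text{every $\mc{A}\sub\X$ with $\mu_{\vc{p}}(\mc{A})\ge e^{-\beta n}$ is rich.}
\end{equation}
Let $\mc{T}$ be the family of $(\vc{p},\eta)$-typical members of $\X$. We distinguish two cases according to its size.

\medskip
\noindent\textbf{Case 1:} $|\mc{T}|\le(1-\delta)^n|\X|$.

We show that (ii) and the final assertion hold with $\mc{B}_{full}=\mc{T}$. Lemma \ref{count}, with $\delta'$ in place of $\eta$, gives $\mu_{\vc{p}}(\X)\ge e^{-\delta'n}$, and then Theorem \ref{prob} gives $\mu_{\vc{q}}(E(\X))\ge e^{-\delta n}$. Each pair in $E(\X)\sm E(\mc{T})$ has an atypical member, so by \eqref{atyp},
\[
\frac{|E(\X)\sm E(\mc{T})|}{|E(\X)|}=\frac{\mu_{\vc{q}}(E(\X)\sm E(\mc{T}))}{\mu_{\vc{q}}(E(\X))}\le2e^{-\eta^3n+\delta n}\le(1-\delta)^n.
\]
If $\mc{B}\sub\mc{T}$ has $|\mc{B}|\ge(1-\delta)^n|\mc{T}|$, then typicality and Lemma \ref{count} give $\mu_{\vc{p}}(\mc{B})\ge|\mc{B}|e^{-H(\vc{p})-\eta n}\ge e^{-4\eta n}$. So $\mc{B}$ is rich by \eqref{rich}.

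\medskip
\noindent\textbf{Case 2:} $|\mc{T}|>(1-\delta)^n|\X|$.

Here Lemma \ref{count} gives $\big|\log|\X|-H(\vc{p})\big|\le2\eta n$. We claim that every $\mc{A}\sub\X$ with $|\mc{A}|\ge e^{-\eta n}|\X|$ is rich, which implies (i).

Let $\vc{r}$ be the average of the characteristic vectors of $\mc{A}$. We compare it with $\vc{p}$ through their midpoint $\vc{m}=(\vc{p}+\vc{r})/2$, as in \cite[Lemma 2.6]{KL}. We have $\vc{m}\in[\kappa,1-\kappa]^n$ and $\sum_im_i\vc{v}_i=\vc{z}$. By Lemma \ref{count} applied to $\vc{m}$, and by \eqref{subadd},
\[
H(\vc{m})\le\log|\X|+2\eta n\le H(\vc{p})+4\eta n,\qquad
H(\vc{r})\ge\log|\mc{A}|\ge H(\vc{p})-3\eta n.
\]
Now \eqref{concave} gives $\sum_i(r_i-p_i)^2\le11\eta n$, so $\sum_i|r_i-p_i|\le4\eta^{1/2}n$ by Cauchy--Schwarz. By the AM--GM inequality and \eqref{mass},
\begin{align*}
\log\mu_{\vc{p}}(\mc{A})&\ge\log|\mc{A}|+\frac1{|\mc{A}|}\sum_{A\in\mc{A}}\log\mu_{\vc{p}}(A)
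=\log|\mc{A}|-H(\vc{p})+\sum_i(r_i-p_i)\log\frac{p_i}{1-p_i}\\
&\ge-3\eta n-4\eta^{1/2}n\log\kappa^{-1}\ge-\beta n.
\end{align*}
The claim follows from \eqref{rich}.

It remains to check the final assertion if (ii) also happens to hold in this case. Enlarge $\mc{B}_{full}$ within $\X$ until it has exactly $\lfloor(1-\delta)^n|\X|\rfloor$ members; this preserves (ii). This number is non-zero, as otherwise the empty family would satisfy (iii), so it is at least $\frac12(1-\delta)^n|\X|$. Any $\mc{B}\sub\mc{B}_{full}$ with $|\mc{B}|\ge(1-\delta)^n|\mc{B}_{full}|$ therefore has $|\mc{B}|\ge e^{-\eta n}|\X|$, and is rich by the claim. \qed

\section{Concluding remarks}

The two structural hypotheses on $\V$ play separate roles in this proof. Robust generation enters only through Theorem \ref{prob}, where it serves both to widen and to recouple. General position is used once, to choose the set $I$ in the proof of Lemma \ref{boltz}.

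We have not revisited the further results of \cite{KL}, such as the classification of the parameters for which Kalai's conjecture holds, or the version of Theorem \ref{prob} for larger alphabets (which there is also a step towards the trichotomy). Nor have we tried to optimise constants. Our bound on $\kappa$ in Lemma \ref{boltz} is exponentially small in $\gamma^{-1}$ and $\eps^{-1}$, and it would be interesting to know whether, for fixed $D$ and $k$, Theorem \ref{main} holds with $\delta$ polynomial in $\gamma$ and $\eps$.

\end{document}
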